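\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Gaps between norms of Schur idempotents]{A geometric proof of the gap theorem for idempotent Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levene determined the seven smallest norms $\eta_0<\dots<\eta_6$ of idempotent Schur multipliers, together with the bipartite graphs attaining them. We give a short proof of these results by regarding the vertices of a graph as unit vectors. A few applications of the Cauchy--Schwarz inequality replace the separate norm computations for forbidden subgraphs, the norm of a path is read off from the spectrum of a cycle, and $\eta_4$ arises by maximising a cubic. Every step can be checked by hand. We also recover the extension to normal masa bimodule projections.
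\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $A=[a_{ij}]$ be a real or complex matrix with countably many rows and columns. Its Schur norm is
\[
\|A\|_\bullet=\sup\{\|A\bullet X\|\colon \|X\|\le1\}\in[0,\infty],
\]
where $A\bullet X=[a_{ij}x_{ij}]$ and $\|\cdot\|$ is the operator norm between $\ell^2$ spaces. When this is finite, $A$ is called a Schur multiplier. The map $X\mapsto A\bullet X$ is idempotent precisely when $A$ is a $0$--$1$ matrix. We denote by $\N$ the set of norms of all such idempotent Schur multipliers.

A non-zero idempotent has norm at least $1$, and Livshits~\cite{livshits} found that the next element of $\N$ is $\sqrt{4/3}$. Katavolos and Paulsen~\cite{kp} carried this over to normal masa bimodule maps. At the other extreme, $\N$ has recently been shown to contain a half-line~\cite{halfline}. Our subject is the following theorem of Levene~\cite[Theorem~1.1]{levene}.

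\begin{thm}\label{thm:gaps}
Put
\begin{gather*}
\eta_0=0,\quad \eta_1=1,\quad \eta_2=\sqrt{\frac43},\quad \eta_3=\frac{1+\sqrt2}2,\\
\eta_4=\frac1{15}\sqrt{169+38\sqrt{19}},\quad \eta_5=\sqrt{\frac32},\quad \eta_6=\frac25\sqrt{5+2\sqrt5}.
\end{gather*}
Then $\N\cap[0,\eta_6]=\{\eta_0,\eta_1,\dots,\eta_6\}$.
\end{thm}

The only earlier proof known to us is the one in~\cite{levene}. It finds the norms of paths through a series of trigonometric identities, and obtains $\eta_4$ with the help of an $8\times8$ matrix of nested radicals whose positivity is checked by computer algebra. Six further graphs are each given their own test matrix or test vectors, and a case analysis then builds up the graphs that avoid them.

We keep Levene's reduction to connected twin-free graphs, but need none of these six computations. Instead we factorise the unknown multiplier once and argue with the resulting vectors. The advantage is that vectors, unlike vertices, can be added and subtracted. Midpoints rule out $4$-cycles and adjacent branch vertices. A difference of two vertices can act as an extra vertex, and so produce a long path which is not present in the graph.

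Apart from linear algebra, the proof of Theorem~\ref{thm:gaps} uses only the classical factorisation theorem going back to Grothendieck (see \cite[Theorem~5.1]{pisier} or \cite[Corollary~8.8]{paulsen}): for $t>0$,
\begin{equation}\label{eq:fact}
\|A\|_\bullet\le t\iff
\begin{array}{l}
a_{ij}=t\ip{x_i}{y_j}\text{ for some vectors $x_i,y_j$}\\
\text{in the closed unit ball of a Hilbert space.}
\end{array}
\end{equation}
For real $A$ we may take this Hilbert space to be real, by passing to the real part of the inner product. Nor does it matter whether real or complex $X$ are used to define $\|A\|_\bullet$, as noted in~\cite[Section~3]{levene}. Indeed, to estimate $|\ip{(A\bullet X)\beta}{\alpha}|$ we can absorb phases into $X$ so that $\alpha$, $\beta$ and the inner product are real, and then replace $X$ by its entrywise real part, which is again a contraction.

Sections~\ref{sec:graphs} and~\ref{sec:basic} translate~\eqref{eq:fact} into the language of graphs and derive three inequalities from it. The numbers $\eta_1,\eta_2,\eta_3,\eta_6$ appear in Section~\ref{sec:paths} as norms of paths, and $\eta_4,\eta_5$ appear in Section~\ref{sec:trees} as norms of other trees. In Section~\ref{sec:main} we list the graphs of norm at most $\eta_6$, which completes the proof. Section~\ref{sec:masa} deduces the version for arbitrary masas.

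\section{Bipartite graphs}\label{sec:graphs}

All our graphs are countable and bipartite. The graph $G$ of a $0$--$1$ matrix $A$ has the rows of $A$ on one side and the columns on the other, with row $i$ adjacent to column $j$ when $a_{ij}=1$. We set $\|G\|=\|A\|_\bullet$. Two vertices on the same side are \emph{twins} if they have the same neighbours, and $G$ is \emph{twin-free} if distinct vertices are never twins. A \emph{leaf} is a vertex of degree~$1$, and a \emph{branch vertex} is one of degree at least~$3$.

We write $P_n$ and $C_n$ for the path and the cycle with $n$ vertices. The tree $T_{k,l,m}$ consists of three paths, with $k$, $l$ and $m$ edges, issuing from a common vertex.

\begin{defn}
Let $0<c\le1$. A \emph{$c$-representation} of $G$ assigns to each vertex a vector in the closed unit ball of a real Hilbert space, denoted by the same letter, so that for $x$ and $y$ on opposite sides,
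\[
\ip xy=\begin{cases}c&\text{if $x$ and $y$ are adjacent,}\\0&\text{otherwise.}\end{cases}
\]
It is a \emph{unit} $c$-representation if all these vectors have norm $1$. Throughout, we write
\[ s=\sqrt{1-c^2}. \]
\end{defn}

\section{Basic results}\label{sec:basic}

By~\eqref{eq:fact}, we have $\|G\|\le1/c$ if and only if $G$ has a $c$-representation. In that case it also has a unit $c$-representation, since each vector can be lengthened in a new orthogonal direction of its own. The next facts are standard.

\begin{prop}\label{prop:basic}
Let $G$ be a graph.
\begin{enumerate}
\item Every induced subgraph of $G$ has norm at most $\|G\|$.
\item If $G_1,G_2,\dots$ are the components of $G$, then $\|G\|=\sup_k\|G_k\|$.
\item Keeping one vertex from each class of twins gives a twin-free graph of norm $\|G\|$, which is connected if $G$ is.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), restrict a representation. For (2), represent the components in mutually orthogonal spaces. In (3), sending each vertex to its retained twin preserves both adjacency and non-adjacency. So the smaller graph is twin-free and inherits connectedness, and its representations extend to $G$ by giving twins the same vector.
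\end{proof}

Our first inequality is the easy half of the well-known dual formula for the Schur norm; see \cite{cowen} or \cite[Section~2]{halfline}. Here $\|\cdot\|_1$ is the trace norm.

\begin{lem}\label{lem:trace}
Let $H$ be the (symmetric) adjacency matrix of a finite graph $G$, and let $D=\diag(d_v)$, where $d_v\ge0$ for each vertex $v$. Every $c$-representation of $G$ satisfies
\[ c\,\|D^{1/2}HD^{1/2}\|_1\le\sum_v d_v\|v\|^2. \]
\end{lem}

\begin{proof}
Let $K$ be the Gram matrix of the vectors $\sqrt{d_v}\,v$, and let $J$ be diagonal, with entries $1$ on one side of $G$ and $-1$ on the other. Then $2cD^{1/2}HD^{1/2}=K-JKJ$, which has trace norm at most $2\trace K$.
\end{proof}

The eigenvalues of $C_n$ are $2\cos(2\pi k/n)$ for $0\le k<n$, so the choice $D=I$ gives
\begin{equation}\label{eq:cycles}
\|C_6\|\ge\tfrac43\qquad\text{and}\qquad\|C_{10}\|\ge\tfrac25(1+\sqrt5).
\end{equation}
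Both bounds exceed $\eta_6=1.231\ldots$.

The other two inequalities pull in opposite directions: one says that certain vectors are short, and the other that they cannot be too short.

\begin{lem}\label{lem:geometry}
The following hold in any unit $c$-representation.
\begin{enumerate}
\item If $v$ and $v'$ lie on the same side and are not twins, then
\[ \|\tfrac12(v+v')\|^2\le\tfrac12(1+s). \]
\item If $x$ and $y$ are adjacent, and $p,q$ are any orthogonal vectors with $\ip py=\ip qx=c$, then
\[ \|p\|^2+\|q\|^2\ge4(1-s). \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Some vertex $z$ is adjacent to just one of the two, say $v$. Then $\ip v{v'}=\ip{v-cz}{v'}\le\|v-cz\|=s$.

(2) Let $\rho=\|p+q\|=\|p-q\|$, so that $\rho^2=\|p\|^2+\|q\|^2$. We have
\[
4c=\ip{p+q}{y+x}+\ip{p-q}{y-x}\le\rho\bigl(\sqrt{2+2c}+\sqrt{2-2c}\bigr).
\]
Squaring gives $16(1-s^2)\le\rho^2(4+4s)$.
\end{proof}

\section{Norms of paths}\label{sec:paths}

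The formula below is due to Levene~\cite[Section~4]{levene} for paths, where the upper bound for $P_{2n-2}$ is credited to Popa, and to Davidson and Donsig~\cite{dd} for cycles. The signed cycle and the weights in our proof are those of~\cite{levene}, and the upper bound is a standard argument for circulants (compare~\cite{mathias}). The shortcut is the identity $H_+DH_-=0$.

\begin{thm}\label{thm:paths}
Let $n\ge2$ and $\tau_n=\frac2n\cot\frac\pi{2n}$. Then
\[ \|P_{2n-2}\|=\|P_{2n-1}\|=\tau_n, \]
and $\|C_{2n}\|=\tau_n$ if $n$ is even. Moreover, every $(1/\tau_n)$-representation of $P_{2n-2}$ consists of unit vectors.
\end{thm}

\begin{proof}
Let $H$ be the adjacency matrix of the cycle on $0,1,\dots,2n-1$, with the edge between $2n-1$ and $0$ given the sign $(-1)^n$. The vectors
\[
f_k(j)=(2n)^{-1/2}(-i)^je^{\pi ijk/n},\qquad k\in\mathbb Z/2n\mathbb Z,
\]
form an orthonormal basis of $\mathbb C^{2n}$, and $Hf_k=2\sin(\pi k/n)f_k$. Their entries all have the same modulus, so each diagonal entry of $|H|=(H^2)^{1/2}$ equals
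\[ \frac1{2n}\sum_{k=0}^{2n-1}\Bigl|2\sin\frac{\pi k}n\Bigr|=\tau_n. \]
Being a polynomial in $H^2$, the matrix $|H|$ vanishes at pairs of indices of opposite parity. Hence the real positive semidefinite matrix $(|H|+H)/\tau_n$ is the Gram matrix of unit vectors which give a $(1/\tau_n)$-representation of the path $1,\dots,2n-1$, and of the whole cycle if $n$ is even. This proves the upper bounds.

Each of our graphs has $P_{2n-2}$ as an induced subgraph, so it remains to consider that path. Let $D=\diag(d_j)$, where
\[ d_j=\cos\frac\pi{2n}-\cos\frac{(2j+1)\pi}{2n}. \]
These weights vanish at $0$ and $2n-1$, and are positive on the path $1,\dots,2n-2$. Writing the second cosine in terms of exponentials shows that $Df_k$ lies in the span of $f_{k-1},f_k,f_{k+1}$. The positive part $H_+$ of $H$ is supported on $f_1,\dots,f_{n-1}$ and the negative part $H_-$ on $f_{n+1},\dots,f_{2n-1}$, so $H_+DH_-=0$. Thus the two positive semidefinite matrices $D^{1/2}H_\pm D^{1/2}$ have orthogonal ranges, and
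\[
\|D^{1/2}HD^{1/2}\|_1=\trace\bigl(D^{1/2}(H_++H_-)D^{1/2}\bigr)=\trace(D|H|)=\tau_n\sum_jd_j.
\]
By Lemma~\ref{lem:trace}, any $c$-representation $v_1,\dots,v_{2n-2}$ of $P_{2n-2}$ has
\[ c\,\tau_n\sum_{j=1}^{2n-2}d_j\le\sum_{j=1}^{2n-2}d_j\|v_j\|^2. \]
So $c\tau_n\le1$, and equality forces $\|v_j\|=1$ for every $j$.
\end{proof}

The values we need are
\begin{equation}\label{eq:tau}
\tau_2=\eta_1,\quad\tau_3=\eta_2,\quad\tau_4=\eta_3,\quad\tau_5=\eta_6,\quad\tau_6=\tfrac13(2+\sqrt3)>\eta_6.
\end{equation}

\section{Norms of some small trees}\label{sec:trees}

In each tree of this section, $y$ is the branch vertex, the $x_i$ are its neighbours, and $y_i$ is the other neighbour of $x_i$. If one of the neighbours of $y$ is a leaf, we call it $x_0$.

\begin{prop}\label{prop:222}
$\|T_{2,2,2}\|=\eta_5$. Moreover, in any unit $c$-representation of $T_{2,2,2}$, the vector $w=y-y_1-y_2-y_3$ satisfies
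\begin{equation}\label{eq:222}
12c^2+\tfrac5{16}\|w\|^2\le8.
\end{equation}
\end{prop}

\begin{proof}
Since $x_i\perp w$, we have $\ip{x_i}{y_i+y+\frac14w}=2c$ for $i=1,2,3$. Therefore
\begin{align*}
12c^2&\le\sum_{i=1}^3\|y_i+y+\tfrac14w\|^2\\
&=3+2\ip{y-w}{y+\tfrac14w}+3\|y+\tfrac14w\|^2=8-\tfrac5{16}\|w\|^2.
\end{align*}
In particular, $c\le\sqrt{2/3}$. To attain this value, take $y=(1,1,1)/\sqrt3$, obtain $y_i$ by changing the sign of the $i$th coordinate of $y$, and let $x_i$ be the unit vector in the direction of $y+y_i$.
\end{proof}

\begin{prop}\label{prop:122}
$\|T_{1,2,2}\|=\|T_{1,2,3}\|=\|T_{1,3,3}\|=\eta_4$.
\end{prop}

\begin{proof}
It suffices to show that $\|T_{1,3,3}\|\le\eta_4\le\|T_{1,2,2}\|$. For $c,u\in(0,1)$, let
\[
F(u)=\Bigl(1-\frac s{2u}\Bigr)^2+\frac{c^2}{4u^2}+\frac{c^2}{4(1-u^2)}.
\]
Then $4u^2(1-u^2)(F(u)-1)=1-4su-s^2u^2+4su^3$. On dividing by $s^3u^3$, we see that
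\begin{equation}\label{eq:sign}
F(u)-1\ \text{ has the sign of }\ \frac4{s^2}-h\Bigl(\frac1{su}\Bigr),\quad\text{where } h(t)=t+4t^2-t^3.
\end{equation}
The maximum of $h$ on $(0,\infty)$ occurs at $t_0=\frac13(4+\sqrt{19})$ and equals $M=\frac1{27}(164+38\sqrt{19})$. Since $M/(M-4)=\eta_4^2$, the condition $4/s^2\le M$ is equivalent to $1/c\ge\eta_4$, and likewise with equalities.

For the upper bound, take $c=1/\eta_4$ and $u=1/(st_0)$. We have $2<t_0<3$ and $\frac14<s^2=4/M<\frac13$, so $s<u<1$. Also $F(u)=1$ by~\eqref{eq:sign}. Hence
\begin{align*}
x_0&=(1,0,0),& x_1,x_2&=\Bigl(1-\frac s{2u},\ \frac c{2u},\ \pm\frac c{2\sqrt{1-u^2}}\Bigr),\\
y&=(c,s,0),& y_1,y_2&=\bigl(0,\ u,\ \pm\sqrt{1-u^2}\bigr)
\end{align*}
is a unit $c$-representation of $T_{1,2,2}$. For $i=1,2$, the vector $x_i-x_0$ has inner product $c$ with $y_i$, is orthogonal to $y$ and $y_{3-i}$, and has squared norm $s/u<1$. Adjoining these two vectors gives a $c$-representation of $T_{1,3,3}$.

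For the lower bound, take a unit $c$-representation of $T_{1,2,2}$ with $1/c=\|T_{1,2,2}\|$. As $1<\|P_4\|\le1/c\le\eta_4<\sqrt2$, we have $0<s<c$. Put $x_\pm=\frac12(x_1\pm x_2)$ and $y_\pm=\frac12(y_1\pm y_2)$, so that
\[
\|x_+\|^2+\|x_-\|^2=\|y_+\|^2+\|y_-\|^2=1,\qquad \ip{x_+}{y_+}=\ip{x_-}{y_-}=\frac c2.
\]
Write $x_+=\xi x_0+r$ with $r\perp x_0$. Since $y_+\perp x_0$, we have $\ip r{y_+}=c/2$, so the number $u=c/(2\|r\|)$ satisfies $0<u\le\|y_+\|<1$. It follows that
\[ \|x_-\|^2\ge\frac{c^2}{4\|y_-\|^2}\ge\frac{c^2}{4(1-u^2)}. \]
Moreover $c=\ip{x_+}y=\xi c+\ip r{y-cx_0}\le\xi c+s\|r\|$, so
\[ \xi\ge1-\frac{s\|r\|}c=1-\frac s{2u}, \]
and the right hand side is positive because $\|r\|\le1$ and $s<c$. Thus $1=\xi^2+\|r\|^2+\|x_-\|^2\ge F(u)$. By~\eqref{eq:sign} we get $4/s^2\le M$, that is, $1/c\ge\eta_4$.
\end{proof}

\section{The Schur idempotents of small norm}\label{sec:main}

We can now prove the classification in~\cite[Section~6]{levene}.

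\begin{thm}\label{thm:list}
The connected twin-free graphs $G$ with $0<\|G\|\le\eta_6$, and their norms, are as follows.
\[
\begin{array}{c|c|c|c|c|c}
\eta_1&\eta_2&\eta_3&\eta_4&\eta_5&\eta_6\\\hline
P_2&P_4,\,P_5&P_6,\,P_7,\,C_8&T_{1,2,2},\,T_{1,2,3},\,T_{1,3,3}&T_{2,2,2}&P_8,\,P_9
\end{array}
\]
\end{thm}

\begin{proof}
The norms of these graphs were found in Sections~\ref{sec:paths} and~\ref{sec:trees}. Conversely, let $G$ be connected and twin-free with $0<\|G\|\le\eta_6$, and fix a unit $c$-representation of $G$ with $c=1/\eta_6$. Then $s^2=\frac14(10\sqrt5-21)$, and $\sqrt5<\frac{161}{72}$ gives
\[ s<\tfrac7{12},\qquad\text{and hence}\qquad c^2>\tfrac{13}{20}. \]
So Lemma~\ref{lem:geometry} tells us that:
\begin{enumerate}
\item[(a)] the midpoint of two distinct vertices on the same side has squared norm less than $\frac45$;
\item[(b)] if $x,y$ are adjacent, $p\perp q$ and $\ip py=\ip qx=c$, then $\|p\|^2+\|q\|^2>\frac53$.
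\end{enumerate}

\smallskip
\emph{There is no $4$-cycle or $6$-cycle in $G$.} In a $4$-cycle, the midpoint of the two rows and the midpoint of the two columns would have inner product $c>\frac45$, contrary to~(a). A $6$-cycle would therefore be induced, contrary to~\eqref{eq:cycles}.

\smallskip
\emph{No two branch vertices are adjacent.} If $x$ and $y$ were such a pair, let $p$ be the midpoint of two neighbours of $y$ other than $x$, and let $q$ be the midpoint of two neighbours of $x$ other than $y$. Then $p\perp q$ since there is no $4$-cycle, and (a) and (b) give $\frac53<\|p\|^2+\|q\|^2<\frac85$, which is false.

\smallskip
If $G$ has no branch vertex, then it is a cycle or a possibly infinite path. By~\eqref{eq:cycles} and~\eqref{eq:tau}, it is not $C_{10}$ and has no induced $P_{10}$. Since $P_3$ has twins, $G$ is in the table.

Suppose then that $y$ is a branch vertex. At most one of its neighbours is a leaf, since two would be twins. Every other neighbour $x_i$ has degree $2$, and so has exactly one neighbour $y_i\ne y$. The $y_i$ are distinct because there is no $4$-cycle.

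\smallskip
\emph{Case 1: $y$ has three neighbours $x_1,x_2,x_3$ of degree $2$.} Together with $y,y_1,y_2,y_3$ they induce $T_{2,2,2}$. If this is not all of $G$, then some further vertex $x$ is adjacent to one of $y,y_1,y_2,y_3$, and to only one since there is no $4$-cycle or $6$-cycle. For $w=y-y_1-y_2-y_3$ we then have $\|w\|\ge|\ip xw|=c$. Now~\eqref{eq:222} gives $c^2\le\frac{128}{197}<\frac{13}{20}$, a contradiction. So $G=T_{2,2,2}$.

\smallskip
\emph{Case 2: the neighbours of $y$ are a leaf $x_0$ and two vertices $x_1,x_2$ of degree~$2$.} We claim that no vertex is at distance $4$ from $y$. Otherwise, by symmetry, there is a shortest path of the form $y,x_2,y_2,x_3,y_3$. The path $y_1,x_1,y,x_2,y_2,x_3,y_3$ is induced, as there is no $4$-cycle or $6$-cycle. Hence the eight vectors
\[ x_1-x_0,\quad y_1,\quad x_1,\quad y,\quad x_2,\quad y_2,\quad x_3,\quad y_3 \]
have the inner products required of a $c$-representation of $P_8$. Since $c=1/\tau_5$, the last assertion of Theorem~\ref{thm:paths} rules out $\|x_1-x_0\|<1$. By the parallelogram law,
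\[ p=\tfrac12(x_0+x_1)\quad\text{has}\quad\|p\|^2\le\tfrac34. \]
Next, $\|y_2+y_3\|\ge\ip{x_3}{y_2+y_3}=2c$, so $\gamma=\ip{y_2}{y_3}\ge2c^2-1>\frac3{10}$, and
\[ q=y_2-\gamma y_3\quad\text{has}\quad\|q\|^2=1-\gamma^2<\tfrac{11}{12}. \]
Thus $\|p\|^2+\|q\|^2<\frac53$. But $p\perp q$ and $\ip py=\ip q{x_2}=c$, which contradicts~(b) and proves the claim.

Every vertex other than $y,x_0,x_1,x_2,y_1,y_2$ is therefore at distance $3$ from $y$, and its neighbours lie in $\{y_1,y_2\}$. It is a leaf, since there is no $6$-cycle. As $G$ is twin-free, each of $y_1,y_2$ carries at most one such leaf. So $G$ is $T_{1,2,2}$, $T_{1,2,3}$ or $T_{1,3,3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
The zero matrix and the graphs in the table show that $\eta_0,\dots,\eta_6\in\N$. If $\|G\|\le\eta_6$, then by Proposition~\ref{prop:basic} and Theorem~\ref{thm:list} the norm of each component of $G$ lies in the finite set $\{\eta_0,\dots,\eta_6\}$. So does the supremum of these norms, which is $\|G\|$.
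\end{proof}

\section{Masa bimodule projections}\label{sec:masa}

Let $\D$ be a maximal abelian selfadjoint algebra on a separable Hilbert space $\mathcal H$. We may identify $\D$ with $L^\infty(X,\mu)$ acting on $L^2(X,\mu)$, for a standard finite measure space $(X,\mu)$. We use the symbol calculus of~\cite{kp}, together with Smith's theorem~\cite{smith} that the norm of a $\D$-bimodule map equals its completely bounded norm. These say that the bounded normal $\D$-bimodule maps $\Phi$ on $\B(\mathcal H)$ correspond bijectively to the functions
\[ \varphi(x,y)=\ip{f(x)}{g(y)},\qquad f,g\colon X\to\ell^2\text{ bounded and Borel}, \]
where two such functions are identified if they agree on $X_0\times X_0$ for a conull set $X_0$. Composition corresponds to pointwise multiplication, and $\|\Phi\|$ is the minimum of $\|f\|_\infty\|g\|_\infty$ over all such factorisations.

The final assertion below is from~\cite[Section~7]{levene}. We follow the argument there, shortened by observing that there are always only countably many classes of twins.

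\begin{cor}
If $\Phi$ is a bounded normal idempotent $\D$-bimodule map on $\B(\mathcal H)$, then $\|\Phi\|\in\N$. In particular, if $\|\Phi\|\le\eta_6$, then $\|\Phi\|\in\{\eta_0,\dots,\eta_6\}$.
\end{cor}

\begin{proof}
Assume $\Phi\ne0$, and choose $f,g$ attaining the minimum. After setting them to zero on a null set, $\varphi$ takes only the values $0$ and $1$, and $\|f\|_\infty,\|g\|_\infty$ are pointwise bounds. Regard $\varphi$ as a matrix indexed by $X\times X$.

Rows $x$ and $x'$ are twins exactly when $f(x)-f(x')\perp g(X)$, so the classes of twin rows are Borel. If they are not twins, then $\|f(x)-f(x')\|\ge1/\|g\|_\infty$. Since $\ell^2$ is separable, there are only countably many classes. The same holds for columns.

Let $A$ be the countable submatrix obtained by keeping one row or column from each class. Restricting $f$ and $g$ gives $\|A\|_\bullet\le\|\Phi\|$ by~\eqref{eq:fact}. Conversely, any factorisation of $A$ as in~\eqref{eq:fact} may be taken in $\ell^2$, and extends to a Borel factorisation of $\varphi$ which is constant on classes. Hence $\|\Phi\|=\|A\|_\bullet\in\N$.
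\end{proof}

\end{document}
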